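# Optimal Qubit Counts for Dual-Parameterized Quantum Circuit Generators in High Energy Physics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum generative models are being explored for fast calorimeter simulation. In the dual-Parameterized Quantum Circuit (PQC) GAN, one circuit draws a label and a second turns it into an image. The best known guarantee is that $2n$ qubits in the second circuit reproduce any $2^n$ images of $2^n$ pixels.

We show that $\lfloor 3n/2\rfloor+1$ qubits reproduce any such images exactly if measurement outcomes are grouped into pixels by bins of unequal size. This number is optimal for every $n$. With error $\varepsilon$ per image, the optimum is $n+\min\{\log_2(1/\varepsilon),\,n/2\}$ up to an additive constant.

With the original readout, the cost depends on the largest total intensity $L$ of a pixel. Here $n+\log_2(L/\varepsilon)+O(1)$ qubits achieve error $\varepsilon$. For images with a uniform background of fixed weight, $n+\log_2(L+n^2)+O(1)$ qubits give exact reproduction, and $n+\log_2L$ are necessary.

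## 1 Introduction

Experiments at the High Luminosity LHC will need more simulated events than detailed particle transport can affordably supply. Generative Adversarial Networks (GANs) offer a faster way to produce calorimeter showers [2]. Quantum GANs [3, 4] may also save memory, because $n$ qubits can encode the intensities of $2^n$ pixels.

Chang, Herbert, Vallecorsa, Combarro and Duncan [1] introduced the dual-PQC GAN to generate a family of images in this encoding. Its second circuit, PQC2, sends different labels to orthogonal states, so it needs ancillas to produce images that resemble each other. They proved that $2n$ qubits suffice for $2^n$ arbitrary images and suggested that this could be improved.

In this paper we determine how far it can be improved. We consider the *marginal* readout of [1], which discards the ancillas, and a *binned* readout, which assigns an interval of measurement outcomes to each pixel. The table lists the results for $2^n$ images. Logarithms are to base 2, and $L$ is the largest total intensity of a pixel.

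| Images | Readout | Error | Sufficient qubits | Lower bound |
|---|---|---|---|---|
| arbitrary | marginal | 0 | $2n$, from [1] | equal, in the worst case |
| arbitrary | binned | 0 | $\lfloor 3n/2\rfloor+1$ | equal, in the worst case |
| fixed background | marginal | 0 | $n+\log(L+n^2)+O(1)$ | $n+\log L$, for every data set |
| arbitrary | marginal | $\varepsilon$ | $n+\log(L/\varepsilon)+O(1)$ | worst case within $O(1)$, if $L/\varepsilon\le 2^{n/2}$ |
| arbitrary | binned | $\varepsilon$ | $n+\min\{\log(1/\varepsilon),n/2\}+O(1)$ | worst case within $O(1)$ |

Like the bound in [1], these results concern what a unitary can represent. We report no simulations.

Section 2 describes the data and Section 3 reviews earlier work. Section 4 defines the model, Section 5 proves the bounds, and Section 6 discusses what remains open.

## 2 Calorimeter images in HEP

A calorimeter records the energy that a shower leaves in each of its cells. After division by the total energy, the record is a probability vector, which we call an image.

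A data set consists of $M=2^m$ images of $N=2^n$ pixels. Image $i$ has intensities $I_{ij}\ge0$ with $\sum_jI_{ij}=1$, and it *lights* pixel $j$ if $I_{ij}>0$. The *load* of a pixel and the *peak load* are

$$L_j=\sum_iI_{ij},\qquad L=\max_jL_j .$$

Thus $\sum_jL_j=M$ and $M/N\le L\le M$. The peak load is small when the showers, taken together, cover the detector evenly.

The data have a *pedestal* $\gamma\in(0,1)$ if $I_{ij}\ge\gamma/N$ for all $i,j$. This is the uniform background of the table.

## 3 Quantum generators and unitary dilations

The dual-PQC model has since been studied under hardware noise [5]. Barthe et al. [6] prove that generators whose gates depend on a classical random input are universal with logarithmically many qubits. Their circuit changes from image to image, so no orthogonality constraint arises. We keep the setting of [1], where one circuit serves all labels.

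The same question appears in the study of stochastic matrices. Gutkin [7] and Korzekwa et al. [8] realise an $N\times N$ transition matrix with an environment of dimension $N$, hence in total dimension $N^2$. In 2026, Barandes [9] represented any such matrix by orthonormal states and a projective measurement, again in dimension $N^2$. He credits Gopalkrishnan with the reduction from $N^3$. We know of no earlier general bound of smaller order. Theorem 1 gives the optimal order $N^{3/2}$ by allowing projectors of unequal rank.

Related approximation results use other resources. Nechita et al. [10] approximate bistochastic matrices using a maximally mixed environment. Massey and Ravichandran [11] approximate prescribed diagonals by commuting projections in infinite dimensions. Kotowski and Oszmaniec [12] and Kotowski and Kotowski [13] simulate measurements and unital channels with small ancillas, using randomly chosen circuits and postselection. Our constructions use one fixed circuit and keep every shot.

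## 4 Dual-PQC generator and its readout

PQC1 draws an $m$-bit label $i$, and we leave this circuit unchanged. PQC2 is a unitary $U$ on $n_2$ qubits that prepares $v_i=U|\mathbf 0\rangle|i\rangle$. All qubits are measured in the computational basis.

A *readout* assigns a pixel to each outcome. It may depend on the data set but not on the label. The outcomes assigned to pixel $j$ form a *bin* of size $r_j$. If $v_{ij}\in\mathbb C^{r_j}$ is the part of $v_i$ in that bin, the generated intensities are

$$J_{ij}=\|v_{ij}\|^2 .$$

The marginal readout keeps $n$ bits and discards the $n_2-n$ ancillas, so all bins have size $2^{n_2-n}$. The binned readout treats the outcome as an integer and compares it with $N-1$ stored thresholds, so the sizes are arbitrary. It needs no extra gates or shots.

Any orthonormal vectors $v_i\in\bigoplus_j\mathbb C^{r_j}$ can be padded with zeros and completed to a unitary. They therefore give a generator with

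$$n_2=n+\Big\lceil\log\max_jr_j\Big\rceil\ \ \text{(marginal)},\qquad n_2=\Big\lceil\log\sum_jr_j\Big\rceil\ \ \text{(binned)}.\tag{1}$$

The construction in [1] has $r_j=M$. All our constructions are real, and all our lower bounds allow complex vectors. We write $\mathbf 1$ for an identity matrix and $u\oplus w$ for concatenation within each bin. Under concatenation, Gram matrices add, and so do the squared norms in each bin.

Reproduction is *exact* if $J=I$. It has *error $\varepsilon$* if

$$J_{ij}\ge(1-\varepsilon)I_{ij}\quad\text{for all }i,j.\tag{2}$$

For every image, (2) bounds the total variation distance $\frac12\sum_j|I_{ij}-J_{ij}|$ by $\varepsilon$. It also bounds the relative entropy $\sum_jI_{ij}\ln(I_{ij}/J_{ij})$ by $-\ln(1-\varepsilon)$.

**What forces a bin to be large?** There are two elementary obstructions.

**Lemma 1.**

(a) Every generator satisfies $r_j\ge\sum_iJ_{ij}$.

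(b) Suppose that any two images light at most one common pixel. For exact reproduction, $r_j$ must be at least the number of images that light $j$.

*Proof.* For (a), each row of a matrix with orthonormal columns has squared norm at most 1. Sum over the rows in bin $j$.

For (b), if $i\ne i'$ both light $j$, then $0=\langle v_i,v_{i'}\rangle=\langle v_{ij},v_{i'j}\rangle$. The nonzero vectors $v_{ij}$ are therefore pairwise orthogonal. ∎

By (a), the marginal readout needs $n+\log L$ qubits for exact reproduction and $n+\log((1-\varepsilon)L)$ for error $\varepsilon$. Since $L=M$ is possible, the count $2n$ cannot be lowered for all data sets while keeping this readout.

A small load alone does not help in the exact case. Take $M=N\ge4$. Let image $i\ge1$ have intensity $1/(N-1)$ on pixel 0 and the rest on pixel $i$. Let image 0 be uniform on pixels $1,\dots,N-1$. Every load equals 1, yet (b) gives $r_0\ge N-1$, so the marginal readout needs $2n$ qubits. This bistochastic example also disproves Conjecture 1 of [7], which asserts that bins of size 3 suffice for all large bistochastic matrices.

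## 5 Sizing the dual-PQC generator

### How many qubits does exact reproduction need?

**Theorem 1.** Every data set can be reproduced exactly with bin sizes satisfying

$$\sum_jr_j(r_j-1)\le M(M-1).\tag{3}$$

Consequently, with the binned readout it suffices to use

$$n_2=\max\{n,\ m+\lfloor n/2\rfloor\}+1\tag{4}$$

qubits. For every $1\le m\le n$, some data set requires this many.

We add the images one at a time and enlarge a bin only when necessary. The dimension count is of the kind used in rounding arguments such as that of Beck and Fiala [14].

*Proof of the upper bound.* Start with all $r_j=0$. Suppose that real orthonormal vectors $v_0,\dots,v_{i-1}$ reproduce the first $i$ images, with $\sum_j\binom{r_j}2\le\binom i2$. Consider

$$C=\Big\{u\in\bigoplus_j\mathbb R^{r_j}:\ u\perp v_0,\dots,v_{i-1},\quad\|u_j\|^2\le I_{ij}\ \text{for all }j\Big\}.$$

This set is compact and contains 0. Choose $u\in C$ of largest norm, and let $S=\{j:\|u_j\|^2<I_{ij}\}$.

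We claim that $\sum_{j\in S}r_j\le i$. Otherwise some nonzero $w$, supported on the bins in $S$, is orthogonal to the $i$ earlier vectors. Both $u+tw$ and $u-tw$ lie in $C$ for small $t>0$, and one of them is longer than $u$. This is a contradiction.

Add one coordinate to each bin $j\in S$, and extend the earlier vectors by zero. Define $v_i$ by extending $u$ with the values $\sqrt{I_{ij}-\|u_j\|^2}$. Then $\|v_{ij}\|^2=I_{ij}$ for all $j$, and $v_i$ is a unit vector orthogonal to its predecessors. The sum $\sum_j\binom{r_j}2$ grows by the sum of the old sizes over $S$, which is at most $i$. This completes the induction and proves (3).

Let $D=\sum_jr_j$. By Cauchy–Schwarz, $\sum_jr_j^2\ge D^2/N$, so

$$D(D-N)\le NM(M-1).\tag{5}$$

With $n_2$ as in (4), the dimension $Q=2^{n_2}$ satisfies $Q\ge2N$ and $Q^2\ge2NM^2$. Hence

$$Q(Q-N)\ge Q^2/2\ge NM^2>D(D-N).$$

As $x(x-N)$ increases for $x\ge N$, we get $D<Q$.

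*Proof of the lower bound.* First take one uniform image and $M-1$ images concentrated on distinct single pixels. Lemma 1(b) gives $2^{n_2}\ge N+M-1>N$. Thus $n_2\ge n+1$, which settles $n=1$.

For $n\ge2$, let $q=2^{\lfloor n/2\rfloor}$. The projective plane over $\mathbb F_q$ has $q^2+q+1$ points and equally many lines. Each line contains $q+1$ points, each point lies on $q+1$ lines, and two lines meet once.

Among the $q+1$ points $(0:0:1)$ and $(1:t:t^2)$, $t\in\mathbb F_q$, no three are collinear, by the Vandermonde determinant. Order them cyclically. Delete these points and the $q+1$ lines joining consecutive ones.

There remain $q^2$ points and $q^2$ lines, and each remaining line keeps at least $q-1\ge1$ points. Each deleted point lay on exactly two deleted lines, hence on $q-1$ remaining ones. The number of remaining incidences is therefore

$$q^2(q+1)-(q+1)(q-1)=q^3+1 .$$

Use the points as pixels and the uniform distributions on the lines as images. If $n$ is odd, take two disjoint copies. This gives $N$ images on $N$ pixels, lighting more than $q$ pixels on average.

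The $M$ images with the largest supports have total support size greater than $Mq$. Lemma 1(b) then gives $2^{n_2}>Mq$, so $n_2\ge m+\lfloor n/2\rfloor+1$. ∎

For $m=n$, Theorem 1 gives $\lfloor3n/2\rfloor+1$, which is below $2n$ for every $n\ge3$. For example, $2^{14}$ images of $2^{14}$ cells need 22 qubits instead of 28.

The construction is effective. Starting from $u=0$, move along a vector $w$ as in the proof until another bin is filled. After at most $N$ moves, $\sum_{j\in S}r_j\le i$ holds, which is all the induction needs.

Inequalities (3) and (5) hold for arbitrary integers $M,N$. For $M=N$ they give $D\le\frac N2(1+\sqrt{4N-3})$, and by Lemma 1(b) every full projective plane forces equality. The expression and the extremal example are Reiman's, for bipartite graphs without four-cycles [15]. Theorem 1 shows that the same bound governs arbitrary stochastic matrices.

### Can the marginal readout be exact with fewer ancillas?

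The example after Lemma 1 relies on dark pixels. With a pedestal, bins of size roughly $L_j$ are enough. Put $d_\ell=5\ell^2+55\ell+1$.

**Theorem 2.** A data set with pedestal $\gamma$ can be reproduced exactly with

$$r_j=\lceil64L_j/\gamma^2\rceil+\lceil M/N\rceil\,d_m .$$

In particular, for $m=n$ and fixed $\gamma$, the least number of qubits with the marginal readout satisfies

$$n+\log L\ \le\ n_2\ \le\ n+\log(L+n^2)+O(1).$$

We encode the signal in vectors that need not be orthogonal, and then use the pedestal to cancel their overlaps. The first step uses the following result of Marcus, Spielman and Srivastava. Their solution of the Kadison–Singer problem was applied to measurement simulation in [12].

**Theorem MSS** [16, Theorem 1.4]. Let $w_i$ be finitely many independent, finitely supported random vectors with $\sum_i\mathbb E\,w_iw_i^\dagger=\mathbf 1$ and $\mathbb E\|w_i\|^2\le\tau$. With positive probability, $\|\sum_iw_iw_i^\dagger\|\le(1+\sqrt\tau)^2$.

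The conclusion also holds if $\sum_i\mathbb E\,w_iw_i^\dagger\preceq\mathbf 1$, since the deficit can be filled with short deterministic vectors.

**Lemma 2.** Let $\rho,\delta>0$, let $t_j$ be positive integers, and let $p_{ij}\ge0$ satisfy $\sum_jp_{ij}\le\rho$ and $\sum_ip_{ij}\le\delta t_j$. There are vectors $a_i\in\bigoplus_j\mathbb R^{t_j}$ with $\|a_{ij}\|^2=p_{ij}$ whose Gram matrix has norm at most $(\sqrt\rho+\sqrt\delta)^2$.

*Proof.* Give $a_i$ the entries $\pm\sqrt{p_{ij}/t_j}$ in bin $j$, with independent uniform signs. Then $\sum_i\mathbb E\,a_ia_i^T\preceq\delta\mathbf 1$. Apply Theorem MSS to $w_i=a_i/\sqrt\delta$ with $\tau=\rho/\delta$. The Gram matrix has the same norm as $\sum_ia_ia_i^T$. ∎

For the second step, call a vector *flat* if it has the same norm in every bin.

**Lemma 3.** Let $K=2^\ell$, and let $R$ be a real positive semidefinite $K\times K$ matrix with all diagonal entries equal to $\eta>0$. Then $R+3\eta\mathbf 1$ is the Gram matrix of real flat vectors on $K$ bins of size $d_\ell$.

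*Proof.* For $\ell=0$, take the scalar $2\sqrt\eta$. For $\ell\ge1$, we argue by induction and build each vector from three parts.

*First part: the right Gram matrix, with no heavy bin.* We use randomised Hadamard transforms, as in [17]. Let $b_i$ be the columns of $R^{1/2}$, and let $H$ be the orthogonal Walsh–Hadamard matrix of order $K$. Put $h=10\ell$, and take independent uniformly random diagonal sign matrices $\Sigma_1,\dots,\Sigma_h$. Define

$$x_i=h^{-1/2}(H\Sigma_1b_i,\dots,H\Sigma_hb_i),$$

where bin $c$ collects coordinate $c$ of each of the $h$ components. These vectors have Gram matrix $R$.

For fixed $i$ and $c$, we have $\|x_{ic}\|^2=\frac{\eta}{Kh}\sum_{u=1}^hZ_u^2$, where the $Z_u$ are independent Rademacher sums of variance 1. Such sums satisfy $\mathbb Ee^{tZ}\le e^{t^2/2}$. With $g$ an independent standard Gaussian,

$$\mathbb Ee^{Z^2/4}=\mathbb Ee^{gZ/\sqrt2}\le\mathbb Ee^{g^2/4}=\sqrt2 .$$

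Markov's inequality now gives

$$\Pr\big[\|x_{ic}\|^2>2\eta/K\big]\le(2/e)^{h/2}=(32/e^5)^\ell<4^{-\ell}.$$

There are $4^\ell$ pairs $(i,c)$. We can therefore fix the signs so that $\|x_{ic}\|^2\le2\eta/K$ for all of them.

*Second part: levelling the bins.* Put $p_{ic}=2\eta/K-\|x_{ic}\|^2\ge0$, so that $\sum_cp_{ic}=\eta$. Split the indices $i$ into two equal halves, labelled $+$ and $-$. Within each half, $\sum_ip_{ic}\le\eta$.

Apply Lemma 2 to each half with $t_c=25$, $\rho=\eta$ and $\delta=\eta/25$. It gives vectors $z_i$ with $\|z_{ic}\|^2=p_{ic}$. Their Gram matrices $G_\pm$ have diagonal $\eta$ and norm at most $36\eta/25<3\eta/2$.

Give the two halves separate coordinates, 50 per bin in total. The Gram matrix of all the $z_i$ is then $\operatorname{diag}(G_+,G_-)$, and each $x_i\oplus z_i$ is flat.

*Third part: cancelling the new overlaps.* The matrices $\frac32\eta\mathbf 1-G_\pm$ are positive semidefinite with diagonal $\eta/2$. By induction, each half has flat vectors $y_i'$ on $K/2$ bins of size $d_{\ell-1}$, with Gram matrix $3\eta\mathbf 1-G_\pm$.

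Set $y_i''=(y_i',\pm y_i')/\sqrt2$, using the sign of the half containing $i$. These vectors are flat on $K$ bins. Inner products within a half are unchanged, and those between the halves vanish.

The vectors $x_i\oplus z_i\oplus y_i''$ are flat, and their Gram matrix is

$$R+\operatorname{diag}(G_+,G_-)+\big(3\eta\mathbf 1-\operatorname{diag}(G_+,G_-)\big)=R+3\eta\mathbf 1 .$$

The bin size is $10\ell+50+d_{\ell-1}=d_\ell$. ∎

*Proof of Theorem 2.* Apply Lemma 2 with

$$p_{ij}=I_{ij}-\gamma/N,\qquad t_j=\lceil64L_j/\gamma^2\rceil,\qquad\rho=1-\gamma,\qquad\delta=\gamma^2/64 .$$

The resulting vectors $a_i$ have a Gram matrix $G$ with diagonal $1-\gamma$. Using $\sqrt{1-\gamma}\le1-\gamma/2$,

$$\|G\|\le1-\gamma+\tfrac\gamma4\sqrt{1-\gamma}+\tfrac{\gamma^2}{64}\le1-\tfrac{3\gamma}4 .$$

Hence $R=(1-3\gamma/4)\mathbf 1-G$ is positive semidefinite with diagonal $\gamma/4$. Lemma 3 gives flat vectors $y_i$ on $M$ bins of size $d_m$, with Gram matrix $\mathbf 1-G$. In particular, $\|y_i\|^2=\gamma$.

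If $M\le N$, repeat each bin $N/M$ times and rescale by $\sqrt{M/N}$. If $M>N$, merge the bins in groups of $M/N$. Either way the Gram matrix is unchanged, and each of the $N$ new bins has size $\lceil M/N\rceil d_m$ and squared norm $\gamma/N$.

The vectors $v_i=a_i\oplus y_i$ are orthonormal and satisfy $\|v_{ij}\|^2=I_{ij}$. The qubit bounds follow from (1) and Lemma 1(a). ∎

For $m=n$, a fixed pedestal and $L$ polynomial in $n$, the unchanged architecture of [1] thus needs $O(\log n)$ ancillas instead of $n$. When $L\ge n^2$, Theorem 2 determines the optimum for each such data set up to an additive constant.

A pedestal can also be added deliberately, by generating $(1-\gamma)I_{ij}+\gamma/N$ and inverting this map afterwards. This does not increase the peak load. The subtraction is an extra classical step, which the lower bound in Theorem 1 does not allow.

### What does a small error save?

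**Theorem 3.** For $0<\varepsilon<1$, every data set can be reproduced with error $\varepsilon$ using

$$r_j=\lceil(2/\varepsilon-1)L_j\rceil+\lceil L_j\rceil\ \le\ 2L_j/\varepsilon+2 .$$

Consequently, the following numbers of qubits suffice:

$$n+\lceil\log\max\{1,L/\varepsilon\}\rceil+2\ \ \text{(marginal)},\qquad\max\{n,\ m+\lceil\log(1/\varepsilon)\rceil\}+2\ \ \text{(binned)}.$$

The proof chooses signs to maximise a functional and then tests single sign changes. This method is due to Bang [18], and Nazarov applied it to coefficient problems [19]. Lust-Piquard [20] showed that a matrix with bounded row and column norms is dominated entrywise by a bounded operator, at the cost of an absolute constant. Here the constant must tend to 1, which we achieve with a determinant and a Cayley transform.

*Proof.* Put $\kappa=2/\varepsilon-1$ and $t_j=\lceil\kappa L_j\rceil$. Consider real matrices $A$ with $M$ columns and $t_j$ rows for pixel $j$, whose entries in those rows are

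$$A_{xi}=\pm\sqrt{I_{ij}/t_j}.$$

Pixels of load zero receive no rows. Each column has norm 1, and each row has squared norm at most $1/\kappa$. Choose the signs to maximise $\det(\mathbf 1+A^TA)$, and define

$$T=(\mathbf 1+A^TA)^{-1},\qquad S=(\mathbf 1+AA^T)^{-1},\qquad V=\begin{pmatrix}2AT\\2T-\mathbf 1\end{pmatrix}.$$

The columns of $V$ are orthonormal, because

$$V^TV=4T(T^{-1}-\mathbf 1)T+(2T-\mathbf 1)^2=\mathbf 1 .$$

It remains to bound the entries of $2AT$ from below. Since $TA^T=A^TS$, the matrix

$$B=\begin{pmatrix}\mathbf 1&A\\-A^T&\mathbf 1\end{pmatrix}\quad\text{has inverse}\quad B^{-1}=\begin{pmatrix}S&-AT\\TA^T&T\end{pmatrix},$$

and $\det B=\det(\mathbf 1+A^TA)$.

Fix an entry $a=A_{xi}$, and write $b=(AT)_{xi}$, $\alpha=S_{xx}$ and $\beta=T_{ii}$. Adding $t$ to this entry is a rank-two update of $B$. By the matrix determinant lemma, it multiplies $\det B$ by

$$\det\left[\mathbf 1+\begin{pmatrix}0&t\\-t&0\end{pmatrix}\begin{pmatrix}\alpha&-b\\b&\beta\end{pmatrix}\right]=(1+tb)^2+t^2\alpha\beta .$$

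The choice $t=-2a$ flips the sign, so by maximality this factor is at most 1. It follows that $ab\ge a^2(b^2+\alpha\beta)$, and hence $|b|\ge\alpha\beta|a|$.

For a positive definite matrix $P$, Cauchy–Schwarz gives $(P^{-1})_{xx}\ge1/P_{xx}$. Therefore $\beta\ge1/2$ and $\alpha\ge(1+1/\kappa)^{-1}=1-\varepsilon/2$, so

$$|(2AT)_{xi}|\ge(1-\varepsilon/2)\,|A_{xi}| .$$

Assign each row of $2AT$ to its pixel. Distribute the remaining $M$ rows of $V$ with at most $\lceil L_j\rceil$ in bin $j$, which is possible because $\sum_jL_j=M$. These rows can only add intensity, so

$$J_{ij}\ge(1-\varepsilon/2)^2I_{ij}\ge(1-\varepsilon)I_{ij}.$$

Finally, $\max_jr_j\le4\max\{1,L/\varepsilon\}$ and $\sum_jr_j\le4\max\{N,M/\varepsilon\}$. Equation (1) gives the qubit counts. ∎

For example, if every load equals 1 and $\varepsilon=1/16$, then $r_j=32$. Five ancillas suffice with the original readout, whatever the image size.

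### Is the dependence on the error optimal?

**Theorem 4.** Let $\varepsilon=2^{-k}$ with $k\ge1$ an integer.

(a) Let $m\le n$ and $\nu=\max\{n,\ m+\min(k,\lfloor n/2\rfloor)\}$. With the binned readout, the least $n_2$ that achieves error $\varepsilon$ for every data set lies between $\nu-4$ and $\nu+2$.

(b) Let $m=n$ and $k\ge5$, and let $\ell\ge0$ be an integer with $\ell+k-4\le n/2$. With the marginal readout, the least $n_2$ that achieves error $\varepsilon$ for every data set of peak load $2^\ell$ lies between $n+\ell+k-4$ and $n+\ell+k+2$.

Both lower bounds hold even if each image is only required to be within total variation distance $\varepsilon$.

We first prove a version of Lemma 1(b) that tolerates errors.

**Lemma 4.** Suppose that each image is uniform on $s$ pixels and that any two images light at most one common pixel. If every image is reproduced within total variation distance $\varepsilon\le1/(12s)$, then the bins of the lit pixels have total size greater than $Ms/2$.

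*Proof.* Let $V$ have columns $v_i$. Write $V=X+W$, where column $i$ of $X$ is the part of $v_i$ in the bins lit by image $i$. Column $i$ of $W$ has squared norm $\eta_i\le\varepsilon$.

Put $Y=V^\dagger W+W^\dagger V$. Since $V$ is an isometry,

$$\|Y\|_F^2\le4\|W\|_F^2\le4\varepsilon M,\qquad Y_{ii}=2\eta_i,\qquad X^\dagger X=\mathbf 1-Y+W^\dagger W\succeq\mathbf 1-Y.\tag{6}$$

For a lit pixel $j$, let $S_j$ be the set of images lighting it. Let $G_j$ be the Gram matrix of $(v_{ij})_{i\in S_j}$. Let $Y_j$ be the principal submatrix of $Y$ on $S_j$, with its diagonal set to zero.

Two images in $S_j$ share no other pixel. The principal submatrix of $X^\dagger X$ on $S_j$ is therefore $G_j+\operatorname{diag}(1-\eta_i-J_{ij})$. From (6) and $J_{ij}\ge1/s-\varepsilon$ we obtain

$$Y_j+G_j\succeq\operatorname{diag}(J_{ij}-\eta_i)\succeq\Big(\frac1s-2\varepsilon\Big)\mathbf 1\succeq\frac5{6s}\mathbf 1 .$$

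The kernel of $G_j$ has dimension at least $|S_j|-r_j$. By the min–max principle, $Y_j$ has at least that many eigenvalues greater than or equal to $5/(6s)$.

Each off-diagonal entry of $Y$ occurs in at most one $Y_j$, and $\sum_j|S_j|=Ms$. Summing over the lit pixels,

$$\frac{25}{36s^2}\Big(Ms-\sum_{j\text{ lit}}r_j\Big)\le\sum_{j\text{ lit}}\|Y_j\|_F^2\le4\varepsilon M\le\frac M{3s}.$$

Hence $\sum_{j\text{ lit}}r_j\ge\frac{13}{25}Ms$. ∎

*Proof of Theorem 4.* The upper bounds follow from Theorems 1 and 3.

For the lower bounds, let $2\le s\le q$ be powers of two with $q^2\le N$. Choose a set $E\subseteq\mathbb F_q$ of size $s$, and use $E\times\mathbb F_q$ as pixels. For each of the $q^2$ affine functions on $\mathbb F_q$, take the image that is uniform on its graph over $E$. Two images share at most one pixel, and each pixel has load $q/s$.

Taking $N/q^2$ disjoint copies gives $N$ images and $Ns/q$ lit pixels. Any remaining pixels stay dark.

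For (a), put $\sigma=\min(k-4,\lfloor n/2\rfloor)$. If $\sigma\ge1$, choose $s=q=2^\sigma$ and keep $M$ of the images. Then $\varepsilon\le1/(16s)$, so Lemma 4 gives $2^{n_2}>Ms/2$ and hence $n_2\ge m+\sigma$. If $\sigma\le0$, the same bound follows from $n_2\ge m$.

A data set containing the uniform image also needs at least $(1-\varepsilon)N\ge N/2$ nonempty bins, so $n_2\ge n-1$. Together these bounds give $n_2\ge\nu-4$.

For (b), choose $s=2^{k-4}$ and $q=2^\ell s$, so that the peak load is $2^\ell$. Lemma 4 gives $2^{n_2-n}Ns/q>Ns/2$. Therefore $n_2-n\ge\log q=\ell+k-4$. ∎

## 6 Conclusion

A dual-PQC generator with a binned readout reproduces any $2^n$ images of $2^n$ pixels on $\lfloor3n/2\rfloor+1$ qubits, and no smaller number works for all data sets. At any fixed accuracy, $n+O(1)$ qubits suffice. With the original readout, the number of ancillas is the logarithm of the peak load, up to a constant at fixed accuracy. The same holds up to $O(\log n)$ for exact reproduction with a fixed pedestal.

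These results bound the width of the circuit. They do not show that a shallow ansatz contains the required unitary, or that adversarial training finds it. The binned readout also recovers the image classically, so the marginal readout remains preferable when the output feeds another quantum computation.

Two questions about width remain open. For $m>n$, the upper bound of Theorem 1 holds, but we have not shown it to be optimal. In Theorem 2 the constants are large, so the gain is asymptotic, and we do not know whether the $n^2$ term can be removed.
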